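\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{\textit{On the nonuniqueness of Sobolev extremals in symmetric domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $1<p<q<p^{\star}$ consider the positive minimizers of
\[
\lambda_{q}(\Omega):=\min\left\{\Vert\nabla v\Vert_{p}^{p}:v\in W_{0}^{1,p}(\Omega),\ \Vert v\Vert_{q}=1\right\}.
\]
When $p=2$, they solve, after rescaling, the Lane--Emden problem. By a theorem of Dancer and of Damascelli, Grossi and Pacella, this problem has only one positive solution if $\Omega\subset\R^{2}$ is symmetric and convex in each coordinate direction. We prove that their theorem is false in every dimension $N\geq5$: for $q$ close to $2$ such a domain can carry any prescribed number of minimizers. We then show that, for each $p>1$ and all large $N$, a single domain of this kind has more than one minimizer on an arbitrarily large fraction of the interval $(p,p^{\star})$. For $p$ close to $1$ we obtain counterexamples in every dimension $N\geq3$, and for these the function $q\mapsto\lambda_{q}(\Omega)$ is not differentiable.
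\end{abstract}

\section{Introduction}

Take $p>1$ and a smooth bounded domain $\Omega\subset\R^{N}$, and let $p^{\star}$ be the critical Sobolev exponent. For $0<q<p^{\star}$ set
\begin{equation}
\lambda_{q}(\Omega):=\min\left\{\Vert\nabla v\Vert_{p}^{p}:v\in W_{0}^{1,p}(\Omega),\ \int_{\Omega}|v|^{q}=1\right\}.\label{lam}
\end{equation}
A nonnegative minimizer $u$ will be called an \emph{extremal}. It is positive and satisfies $-\Delta_{p}u=\lambda_{q}(\Omega)u^{q-1}$. Thus, for $q>p$, distinct extremals yield distinct least energy solutions of the Lane--Emden problem
\begin{equation}
-\Delta_{p}v=v^{q-1}\ \text{ and }\ v>0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega.\label{LE}
\end{equation}

Ercole and Pereira \cite{EP} determined the limit of $\lambda_{q}(\Omega)$ and of its extremal as $q\to0^{+}$, completing the description of both ends of the interval $(0,p^{\star})$. Their argument relies on uniqueness, which is available in every domain when $q\leq p$. For $q>p$ uniqueness can fail, for instance in annuli and dumbbells (see \cite{BL,Dancer}), and the basic question is which geometric assumptions restore it.

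Two assumptions have been studied, both going back to Dancer \cite{Dancer} in the case $p=2$. The first is convexity. In the plane, Lin \cite{Lin} proved uniqueness of the extremal, and uniqueness of all solutions of (\ref{LE}) has recently been obtained in \cite{BCDT,CLPZZ}. The second is the symmetry assumption of Gidas, Ni and Nirenberg \cite{GNN}. Let $\mathcal{S}_{N}$ be the class of smooth bounded domains of $\R^{N}$ that are symmetric about each coordinate hyperplane and meet each line parallel to a coordinate axis in an interval. In such a domain every solution is even and decreases away from the origin, so the mechanisms at work in annuli and dumbbells are ruled out.

For $p=2$ and $\Omega\in\mathcal{S}_{2}$, problem (\ref{LE}) has exactly one solution for every $q>2$. This is the theorem of Dancer \cite{Dancer} and of Damascelli, Grossi and Pacella \cite{DGP}. For a given $\Omega\in\mathcal{S}_{N}$ with $N\geq3$, uniqueness is known when $q$ is close to $2$ (see \cite{DGP,Lin}) and when $q$ is close to $2^{\star}$ (Grossi \cite{Grossi}). Related perturbative results are in \cite{BL} for the $p$-Laplacian and in \cite{DIS} for the fractional Laplacian. As far as we know, it has remained open whether the planar theorem holds in $\mathcal{S}_{N}$ for all subcritical exponents.

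We answer this question in the negative, already at the level of extremals.

\begin{enumerate}
\item[(i)] Let $p=2$ and $N\geq5$. For each $m$ and all $q$ sufficiently close to $2$, some $\Omega\in\mathcal{S}_{N}$ has more than $m$ extremals (Theorem \ref{main1}). It is a body of revolution, obtained from a convex one by a smooth deformation of size $O(q-2)$.

\item[(ii)] Let $p>1$ and $0<\theta<1$. For all large $N$, one and the same $\Omega\in\mathcal{S}_{N}$ has at least two extremals whenever
\[
p+KN^{-\min\{p,2\}}\leq q\leq p+\theta(p^{\star}-p),
\]
where $K=K(p,\theta)$ (Theorem \ref{main2}). Since $p^{\star}-p=p^{2}/(N-p)$, the two perturbative ranges recalled above can be an arbitrarily small part of $(2,2^{\star})$.

\item[(iii)] For $p$ close to $1$, uniqueness fails in $\mathcal{S}_{N}$ for every $N\geq3$, at a point where $q\mapsto\lambda_{q}(\Omega)$ has no derivative (Theorem \ref{main3}). This function is always absolutely continuous \cite{Ercole}.
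\end{enumerate}

The extremals in (i) all peak at the origin. What distinguishes them is their width. The domain is a flat disc of dimension $N-1$, slightly thickened on a sequence of widely separated scales. A second variation inequality shows that an extremal cannot divide its mass between two scales, in the spirit of the exclusion of dichotomy in \cite{Lions}. A fixed point argument then tunes the thickenings so that every scale is occupied by some extremal. The dimension enters because $|x|^{2-k}$ fails to be square integrable near $0\in\R^{k}$ exactly when $k=N-1\geq4$. This is the familiar threshold for the essential self-adjointness of the Laplacian on $\R^{k}\setminus\{0\}$.

Our domains are not convex, and we do not settle Dancer's conjecture for convex domains in dimension $N\geq3$. By (i), a proof of it must use convexity itself, even for symmetric domains: symmetry, monotonicity of the solutions and star-shapedness are not enough. The case $p=2$, $\Omega\in\mathcal{S}_{N}$, $N\in\{3,4\}$ is also left open.

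\section{Preliminaries}

From now on $p<q<p^{\star}$, and functions are extended by zero outside their domain. We write $|D|$ for the volume of $D$, $B_{R}^{k}$ for the ball of radius $R$ about $0\in\R^{k}$, and $\omega_{k}=|B_{1}^{k}|$. By H\"older's inequality,
\begin{equation}
\lambda_{q}(\Omega)\leq\lambda_{p}(D)\,|D|^{1-\frac{p}{q}}\qquad\text{for every domain }D\subset\Omega.\label{holder}
\end{equation}

The first lemma is a version of the classical second variation inequality that is valid for every $p>1$.

\begin{lemma}
\label{var}Suppose $q\leq2p$. Let $u$ be an extremal and let $g$ be a Lipschitz function with $|g|\leq1$ in $\Omega$. Put
\[
\bar{g}:=\int gu^{q},\qquad I:=\lambda_{q}(\Omega)^{-1}\int u^{p}|\nabla g|^{p}.
\]
There is a constant $C_{p}$, depending only on $p$, such that
\[
(q-p)\int(g-\bar{g})^{2}u^{q}\leq C_{p}\left(I+I^{\min\{1,2/p\}}\right).
\]
\end{lemma}

\begin{proof}
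Let $F:=1+g/2$, $\phi:=F^{1/p}$ and $s:=q/p\in(1,2]$. For vectors $a,b$ one has
\[
|a+b|^{p}\leq|a|^{p}+p|a|^{p-2}a\cdot b+C_{p}|b|^{p}+C_{p}|a|^{p-2}|b|^{2},
\]
where the last term is omitted if $p\leq2$. Take $a=\phi\nabla u$ and $b=u\nabla\phi$. The first two terms on the right add up to $|\nabla u|^{p-2}\nabla u\cdot\nabla(uF)$, whose integral is $\lambda_{q}(\Omega)\bar{F}$, with $\bar{F}:=\int Fu^{q}$. Using $u\phi$ in (\ref{lam}), and H\"older's inequality for the last term, we get
\[
\left(\int F^{s}u^{q}\right)^{1/s}-\bar{F}\leq C_{p}\left(I+I^{\min\{1,2/p\}}\right).
\]
Since $1/2\leq F\leq3/2$, Taylor's formula gives $\int F^{s}u^{q}\geq\bar{F}^{s}+\frac{s-1}{3}\int(F-\bar{F})^{2}u^{q}$. The derivative of $t^{1/s}$ is at least $1/3$ on $(0,9/4]$, and the claim follows.
\end{proof}

\medskip
Next we introduce the domains used in (i) and (iii). Fix a smooth convex function $\varrho$ on $\R$ that vanishes on $(-\infty,2]$, is positive on $(2,\infty)$ and has $\varrho(3)=1$. Fix also a smooth nonincreasing function $b$ with $b=1$ on $[0,1]$ and $b=0$ on $[2,\infty)$. Let $k:=N-1$, write points of $\R^{N}$ as $(x,z)\in\R^{k}\times\R$, and let $r:=|x|$. We define
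\[
\Omega(L,h):=\left\{(x,z):z^{2}<h(r)^{2}\bigl(1-\varrho(r/L)\bigr)\right\},
\]
where $L\geq1$ and $h$ is smooth, nonincreasing, constant near $0$ and equal to $1$ on $[L,\infty)$. This domain belongs to $\mathcal{S}_{N}$, its horizontal sections are balls, and it contains $B_{2L}^{k}\times(-1,1)$. It is the image of the convex domain $\Omega(L,1)$ under the map $(x,z)\mapsto(x,h(r)z)$.

\begin{lemma}
\label{comp}Let $h_{n}\to h$ in $C^{1}$ and let $u_{n}$ be an extremal of $\Omega(L,h_{n})$. Then a subsequence of $(u_{n})$ converges to an extremal of $\Omega(L,h)$ in $L^{s}(\R^{N})$ for every $s\in[1,p^{\star})$.
\end{lemma}

\begin{proof}
The map $T_{n}(x,z):=(x,zh_{n}(r)/h(r))$ sends $\Omega(L,h)$ onto $\Omega(L,h_{n})$ and tends to the identity in $C^{1}$ on bounded sets. Hence $\lambda_{q}(\Omega(L,h_{n}))\to\lambda_{q}(\Omega(L,h))$, and $u_{n}\circ T_{n}$, once normalized, is a minimizing sequence in $\Omega(L,h)$. By Rellich's theorem, a subsequence converges to an extremal in the stated spaces. The corresponding $u_{n}$ have the same limit.
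\end{proof}

\medskip
We also need a variant of the Knaster--Kuratowski--Mazurkiewicz lemma.

\begin{lemma}
\label{kkm}Let $A_{1},\ldots,A_{m+1}$ be closed sets covering $[0,1]^{m}$. Assume that $t_{i}>0$ on $A_{i}$ for each $i\leq m$, and that $\max_{i}t_{i}<1$ on $A_{m+1}$. Then these sets have a common point.
\end{lemma}

\begin{proof}
Let $d_{i}(t):=\min\{1,\operatorname{dist}(t,A_{i})\}$. By Brouwer's theorem there is a point $t$ such that, for each $i\leq m$, $t_{i}$ is the projection of $t_{i}+d_{i}(t)-d_{m+1}(t)$ onto $[0,1]$. If $d_{m+1}(t)>0$, then $t\in A_{i}$ for some $i\leq m$, and this forces $t_{i}=0$, which is impossible. So $t\in A_{m+1}$. Then $t_{i}<1$, and therefore $d_{i}(t)=0$, for all $i\leq m$.
\end{proof}

\section{The main results}

We begin with $p=2$ and $N\geq5$, so that $k\geq4$. Put
\[
\eps:=q-2,\qquad L:=\eps^{-1/2},\qquad\Lambda:=\pi^{2}/4,\qquad\kappa:=1+\lambda_{2}(B_{1}^{k}).
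\]
Given $m\geq1$, we shall choose positive numbers $\delta_{1},\ldots,\delta_{m+1}$, independent of $\eps$, with $\delta_{m+1}=1$ and $\delta_{i}\leq\delta_{i+1}/4$. With $\sigma_{i}:=\delta_{i}L$ and $t\in[0,1]^{m}$, define
\[
h_{t}(r):=1+\kappa\sum_{i=1}^{m}t_{i}\,\sigma_{i}^{-2}\,b(r/\sigma_{i}),\qquad\Omega_{t}:=\Omega(L,h_{t}).
\]
We always take $\eps$ so small, depending on $N$ and $\delta_{1}$, that $h_{t}\leq2$, $\sigma_{1}\geq1$, $N\eps\leq2$ and $\eps\log L\leq1$. Until the end of the proof of Theorem \ref{main1}, the letters $C$ and $c$ denote positive constants that \emph{depend only on $N$}.

Let $u$ be any extremal of $\Omega_{t}$ and set $Q:=\lambda_{q}(\Omega_{t})u^{\eps}$, so that $-\Delta u=Qu$. The moving plane theorem \cite{BN,GNN} states that a positive solution is even, and decreasing away from the hyperplane of symmetry, in each direction in which the domain is symmetric and convex. Hence $u=u(r,z)$ is even in $z$ and nonincreasing in $r$ and in $|z|$.

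\begin{lemma}
\label{point}One has
\begin{equation}
u\leq C,\qquad\int u^{2}\leq C,\qquad\lambda_{q}(\Omega_{t})\geq c,\label{basic}
\end{equation}
\begin{equation}
u(r,0)\leq Cu(r,z)\qquad\text{for }r\leq L,\ |z|\leq1/2,\label{harnack}
\end{equation}
and
\begin{equation}
Q\leq\Lambda-\gamma+C\eps\log\frac{eL}{\min\{r,L\}},\label{Q}
\end{equation}
where $\gamma:=\sigma_{m}^{-2}$ if $\max_{i}t_{i}=1$, and $\gamma:=0$ otherwise.
\end{lemma}

\begin{proof}
The cylinder $B_{L}^{k}\times(-1,1)\subset\Omega_{t}$ has first eigenvalue $\Lambda+(\kappa-1)\eps$. If $t_{i}=1$, then $\Omega_{t}$ also contains $B_{\sigma_{i}}^{k}\times(-H,H)$ with $H=1+\kappa\sigma_{i}^{-2}\leq2$. Since $\Lambda H^{-2}\leq\Lambda-(H-1)$ for $1\leq H\leq2$, the first eigenvalue of this cylinder is at most $\Lambda-\sigma_{i}^{-2}$. Both cylinders have volume at most $CL^{k}$, so (\ref{holder}) gives
\begin{equation}
\lambda_{q}(\Omega_{t})\leq(\Lambda-\gamma+C\eps)L^{k\eps/q}\leq C.\label{upper}
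\end{equation}

Let $M:=\max u$ and suppose $M\geq1$. We have $-\Delta u\leq CM^{\eps}u$ in $\R^{N}$. The local maximum principle \cite[Theorem 8.17]{GT}, on a ball of radius $M^{-\eps/2}$ about the origin, gives
\[
M\leq CM^{N\eps/(2q)}\Vert u\Vert_{q}\leq CM^{1/2}.
\]
Thus $u\leq C$ and $Q\leq C$. Moreover $\int u^{2}\leq|\Omega_{t}|^{\eps/q}\leq C$. As $|z|<2$ in $\Omega_{t}$, we also have $\lambda_{q}(\Omega_{t})\geq c\int u^{2}\geq c\int u^{q}=c$. Inequality (\ref{harnack}) is Harnack's inequality \cite[Theorem 8.20]{GT}.

By monotonicity and (\ref{harnack}), $r^{k}u(r,0)^{q}\leq C\int u^{q}=C$ for $r\leq L$. Therefore $u\leq C\bar{r}^{-k/q}$ everywhere, with $\bar{r}:=\min\{\max\{r,1\},L\}$. Together with (\ref{upper}), this yields
\[
Q\leq(\Lambda-\gamma+C\eps)\,C^{\eps}(L/\bar{r})^{k\eps/q},
\]
which implies (\ref{Q}) because $\eps\log L\leq1$.
\end{proof}

\medskip
Fix $i\leq m$. Over the annulus $2\sigma_{i}\leq r\leq\sigma_{i+1}$ the domain is flat: it is given there by $|z|<H_{i}$, where
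\[
H_{i}:=1+\kappa\sum_{i<l\leq m}t_{l}\sigma_{l}^{-2}\leq1+C\sigma_{i+1}^{-2}.
\]
For $0<\delta\leq1$ and $A\geq1$ one has $\delta^{2}(A+\log(1/\delta))\leq A$. Since $\eps=\delta_{i+1}^{2}\sigma_{i+1}^{-2}$, it follows from (\ref{Q}) that
\begin{equation}
Q-\Lambda H_{i}^{-2}\leq C\sigma_{i+1}^{-2}\log\frac{e\sigma_{i+1}}{r}\qquad\text{for }0<r\leq\sigma_{i+1}.\label{Qi}
\end{equation}

The next lemma is the key estimate. It shows that a cutoff between two consecutive scales costs very little energy.

\begin{lemma}
\label{neck}For each $\eta\in(0,1/4)$ there are $\theta\in(0,\eta)$ and $\theta'\in(0,\theta/4)$, depending only on $N$ and $\eta$, with the following property. If $\delta_{i}\leq\theta'\delta_{i+1}$ and $R:=\theta\sigma_{i+1}$, then
\[
R^{-2}\int_{\{R<r<2R\}}u^{2}\leq\eta\,\sigma_{i+1}^{-2}.
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{i+1}$ and $H=H_{i}$. Let $\theta':=2^{-J-2}\theta$, with $\theta<1/4$ and the integer $J\geq1$ to be chosen. For $2\theta'\leq s\leq1$ define
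\[
\Psi(s):=\sigma^{k/2}\int_{-H}^{H}u(\sigma s,z)\cos\frac{\pi z}{2H}\,\mathrm{d}z.
\]
This function is nonincreasing and, by (\ref{harnack}), comparable to $\sigma^{k/2}u(\sigma s,0)$. The bound $\int u^{2}\leq C$, with (\ref{harnack}) and the monotonicity of $u$, gives
\begin{equation}
\int_{2\theta'}^{1}\Psi^{2}s^{k-1}\,\mathrm{d}s\leq C,\qquad\Psi(s)\leq Cs^{-k/2}.\label{L2}
\end{equation}
Multiply $-\Delta u=Qu$ by $\cos(\pi z/2H)$ and integrate in $z$. By (\ref{Qi}),
\begin{equation}
-(s^{k-1}\Psi')'\leq C\log(e/s)\,s^{k-1}\Psi\leq C\log(e/s)\,s^{k/2-1}.\label{ode}
\end{equation}

Consider the intervals $[a/2,a]$ with $a=2^{-l}\theta$ and $1\leq l\leq J$. One of them contributes at most $C/J$ to the integral in (\ref{L2}), and for that one $\Psi(a)\leq CJ^{-1/2}a^{-k/2}$. By the mean value theorem there is $s_{0}\in(a,2a)$ with $|\Psi'(s_{0})|\leq\Psi(a)/a$. Then $s_{0}\leq\theta$ and, \emph{because $k\geq4$},
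\[
-s_{0}^{k-1}\Psi'(s_{0})\leq CJ^{-1/2}a^{k/2-2}\leq CJ^{-1/2}.
\]
Integrating (\ref{ode}) from $s_{0}$, we obtain
\[
-s^{k-1}\Psi'(s)\leq CJ^{-1/2}+Cs^{k/2}\log(e/s)\qquad\text{for }\theta\leq s\leq1.
\]
A second integration, with $\Psi(1)\leq C$, gives
\[
\Psi(\theta)\leq CJ^{-1/2}\theta^{2-k}+C\theta^{2-k/2}\log^{2}(e/\theta).
\]
Consequently
\[
R^{-2}\int_{\{R<r<2R\}}u^{2}\leq C\sigma^{-2}\theta^{k-2}\Psi(\theta)^{2}\leq C\sigma^{-2}\left(J^{-1}\theta^{2-k}+\theta^{2}\log^{4}(e/\theta)\right).
\]
It remains to take $\theta$ small and then $J$ large.
\end{proof}

\medskip
We now fix the scales. Let $\eta\in(0,1/4)$ be a small number, depending only on $N$, to be specified in the next proof. For $i=m,m-1,\ldots,1$, let $\theta_{i}$ and $\theta_{i}'$ be given by Lemma \ref{neck} with $\eta\delta_{i+1}^{2}$ in place of $\eta$, and set
\[
\delta_{i}:=\theta_{i}'\delta_{i+1},\qquad R_{i}:=\theta_{i}\sigma_{i+1}.
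\]
Thus $\theta_{i}<\eta$ and $2\sigma_{i}<R_{i}<2R_{i}<\sigma_{i+1}$. Let
\[
g_{i}:=\min\{1,(r/R_{i}-1)_{+}\}\quad(1\leq i\leq m),\qquad g_{0}:=1.
\]
Lemma \ref{neck}, together with $u^{q}\leq Cu^{2}$ and $\eps R_{i}^{2}\leq1$, gives
\begin{equation}
\int u^{2}|\nabla g_{i}|^{2}\leq\eta\eps,\qquad\int_{\{R_{i}<r<2R_{i}\}}u^{q}\leq C\eta\qquad(1\leq i\leq m).\label{small}
\end{equation}
With $R_{0}:=0$ and $R_{m+1}:=\infty$, we say that an extremal has \emph{type $i$}, where $1\leq i\leq m+1$, if
\[
\int_{\{R_{i-1}<r<R_{i}\}}u^{q}\geq\frac{2}{3}.
\]

\begin{lemma}
\label{types}If $\eta$ is small enough, then:
\begin{enumerate}
\item[(a)] every extremal of $\Omega_{t}$ has exactly one type;
\item[(b)] if $i\leq m$ and $t_{i}=0$, no extremal has type $i$;
\item[(c)] if $\max_{i}t_{i}=1$, no extremal has type $m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_{i}:=\int_{\{r<R_{i}\}}u^{q}$. For $1\leq i\leq m$, Lemma \ref{var}, (\ref{basic}) and (\ref{small}) show that the variance of $g_{i}$ with respect to the probability measure $u^{q}\,\mathrm{d}x\,\mathrm{d}z$ is at most $C\eta$. This variance is at least the product of the measures of $\{g_{i}=0\}$ and $\{g_{i}=1\}$, hence at least $a_{i}(1-a_{i}-C\eta)$. So $a_{i}(1-a_{i})\leq C\eta$, and $a_{i}\notin[1/6,5/6]$ for small $\eta$. Since $0=a_{0}\leq a_{1}\leq\cdots\leq a_{m+1}=1$, exactly one increment is at least $2/3$. This proves (a).

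For the other two claims we test the equation with $\chi^{2}u$, where $\chi$ is Lipschitz:
\begin{equation}
\int|\nabla(\chi u)|^{2}=\int Q\chi^{2}u^{2}+\int u^{2}|\nabla\chi|^{2}.\label{ims}
\end{equation}

Suppose $t_{i}=0$ and take $\chi:=g_{i-1}-g_{i}$. This function is supported in $R_{i-1}\leq r\leq2R_{i}$, and there the domain is now the slab $|z|<H_{i}$. We use Poincar\'e's inequality in $z$ and Hardy's inequality in $x$, whose constant is $(k-2)^{2}/4\geq1$:
\[
\int|\nabla(\chi u)|^{2}\geq\int\left(\Lambda H_{i}^{-2}+r^{-2}\right)\chi^{2}u^{2}.
\]
On the other hand, for $r\leq2R_{i}$ and small $\eta$, estimate (\ref{Qi}) gives
\[
Q-\Lambda H_{i}^{-2}\leq\frac{C}{\sigma_{i+1}r}\leq\frac{C\theta_{i}}{r^{2}}\leq\frac{1}{2r^{2}}.
\]
By (\ref{ims}) and (\ref{small}), $\int r^{-2}\chi^{2}u^{2}\leq4\eta\eps$, whence $\int\chi^{2}u^{q}\leq C\eta$. The second inequality in (\ref{small}) then gives $a_{i}-a_{i-1}\leq C\eta<2/3$, which proves (b).

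Finally, suppose $\max_{i}t_{i}=1$ and take $\chi:=g_{m}$. On its support $|z|<1$, so the left side of (\ref{ims}) is at least $\Lambda\int\chi^{2}u^{2}$. There we also have $r\geq\theta_{m}L$. As $\sigma_{m}^{-2}\geq\eps\theta_{m}^{-2}$, estimate (\ref{Q}) gives, for small $\eta$,
\[
Q\leq\Lambda-\eps\theta_{m}^{-2}+C\eps\log(e/\theta_{m})\leq\Lambda-\eps.
\]
Hence $\int\chi^{2}u^{2}\leq\eta$, and $1-a_{m}\leq C\eta<2/3$. This proves (c).
\end{proof}

\begin{theorem}
\label{main1}Let $p=2$, $N\geq5$ and $m\geq1$. There is $q_{0}>2$ such that for each $q\in(2,q_{0})$ some domain $\Omega=\Omega(L,h)\in\mathcal{S}_{N}$ has at least $m+1$ distinct extremals. In particular, (\ref{LE}) has at least $m+1$ solutions. Moreover, for every $l\geq0$,
\[
\Vert h-1\Vert_{C^{l}}\leq C(N,m,l)\,(q-2).
\]
\end{theorem}

\begin{proof}
The numbers $\delta_{i}$ chosen above depend only on $N$ and $m$, so all the preceding estimates hold once $\eps$ is small in terms of $N$ and $m$. Let $A_{i}$ be the set of those $t\in[0,1]^{m}$ for which $\Omega_{t}$ has an extremal of type $i$. These sets are closed by Lemma \ref{comp}, and by Lemma \ref{types} they satisfy the other hypotheses of Lemma \ref{kkm}. At a common point $t$, the domain $\Omega_{t}$ has an extremal of each of the $m+1$ types, and these extremals are distinct. The last assertion follows from the definition of $h_{t}$, since $\sigma_{i}\geq1$ and $\sigma_{i}^{-2}=\delta_{i}^{-2}\eps$.
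\end{proof}

\subsection{Almost all exponents in high dimensions}

Here $p>1$ is arbitrary. The domain is a cross with two arms, and we show that every extremal must favor one of them. We use the sharp Sobolev inequality $S_{N,p}\Vert v\Vert_{p^{\star}}^{p}\leq\Vert\nabla v\Vert_{p}^{p}$ of \cite{Talenti}, in which
\[
S_{N,p}=N\left(\frac{N-p}{p-1}\right)^{p-1}\left(\omega_{N}\,\frac{\Gamma(N/p)\,\Gamma(1+N-N/p)}{\Gamma(N)}\right)^{p/N}.
\]

\begin{theorem}
\label{main2}Let $p>1$ and $\theta\in(0,1)$. There are $K$ and $N_{0}$, depending only on $p$ and $\theta$, with the following property. For each $N\geq N_{0}$ there exists $\Omega\in\mathcal{S}_{N}$ having at least two extremals for every $q$ such that
\begin{equation}
p+KN^{-\min\{p,2\}}\leq q\leq p+\theta(p^{\star}-p).\label{range}
\end{equation}
\end{theorem}

\begin{proof}
Let $\theta_{1}:=(1+\theta)/2$ and $\tau:=N(1/p-1/q)$. For large $N$, (\ref{range}) implies $0<\tau\leq\theta_{1}$ and $q\leq2p$. The function $\rho\mapsto\frac{1}{2}(1+\rho^{-2})\rho^{\theta_{1}}$ has value $1$ and derivative $\theta_{1}-1<0$ at $\rho=1$. We can therefore fix $\rho\in(1,2)$ and then $\delta\in(0,1/4)$ such that
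\begin{equation}
\left(\frac{1+\rho^{-2}}{2}\,\rho^{\theta_{1}}\right)^{1/2}\frac{1+2\delta}{(1-\delta)^{2}}<1.\label{rho}
\end{equation}

Let $n:=\lfloor N/2\rfloor$ and write points of $\R^{N}$ as $(x,y,z)\in\R^{n}\times\R^{n}\times\R$. If $N$ is even, the variable $z$ and the terms and factors involving it are omitted. With $\varrho_{\delta}(s):=\varrho(2+(s-1)/\delta)$, define
\[
\Omega:=\left\{\varrho_{\delta}(|x|)\varrho_{\delta}(|y|)+\varrho(|x|)+\varrho(|y|)+\varrho(|z|)<1\right\}.
\]
The defining function is nondecreasing in the modulus of each coordinate, and its radial derivative is positive where its value is $1$. So $\Omega\in\mathcal{S}_{N}$. The domain is invariant under the exchange of $x$ and $y$, and it contains $D_{0}:=B_{1}^{n}\times B_{\rho}^{n}\times(-1,1)$. In $\Omega$ we have $|x|,|y|,|z|<3$ and $\min\{|x|,|y|\}<1+\delta$.

It suffices to show that no extremal is invariant under this exchange. Below, $o(1)$ refers to $N\to\infty$ and is uniform in $q$. Put $\varpi:=\omega_{n}^{1/n}$. Stirling's formula gives
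\[
S_{N,p}^{1/p}=(1+o(1))\frac{N}{p}\,\omega_{N}^{1/N}=(1+o(1))\frac{\sqrt{2}\,n}{p}\,\varpi,\qquad|D_{0}|^{1/N}=(1+o(1))\,\varpi\sqrt{\rho}.
\]

For an upper bound, fix a nonzero $\xi\in C_{c}^{\infty}(1-\delta,1)$ and let
\[
w:=|x|^{-n/p}|y|^{-n/p}\,\xi(|x|)\,\xi(|y|/\rho)\,\xi(z).
\]
In polar coordinates the powers of $|x|$ and $|y|$ cancel the dependence of the volume element on $n$. Hence
\[
\Vert\nabla w\Vert_{p}\leq\left(\frac{n}{p}\,\frac{\sqrt{1+\rho^{-2}}}{1-\delta}+C\right)\Vert w\Vert_{p},
\]
with $C$ independent of $N$. By (\ref{holder}),
\begin{equation}
\lambda_{q}(\Omega)^{1/p}\leq(1+o(1))\,\frac{n}{p}\,\frac{\sqrt{1+\rho^{-2}}}{1-\delta}\,\rho^{\theta_{1}/2}\,\varpi^{\tau}.\label{up2}
\end{equation}

Now suppose that an extremal $u$ is invariant, and apply Lemma \ref{var} to $g:=(|x|-|y|)/3$. Then $\bar{g}=0$. Hardy's inequality in $x$ gives $I\leq(3p/(n-p))^{p}$, so (\ref{range}) implies $\int g^{2}u^{q}\leq C_{p}/K$. Let
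\[
D:=\left\{(x,y,z)\in\Omega:\bigl||x|-|y|\bigr|<\delta\right\}.
\]
If $K$ is large in terms of $p$ and $\delta$, Chebyshev's inequality gives $\int_{D}u^{q}\geq1-\delta$. Since $|x|,|y|<1+2\delta$ in $D$, we have $|D|^{1/N}\leq(1+o(1))(1+2\delta)\varpi$. Also $1/q-1/p^{\star}=(1-\tau)/N$. The Sobolev and H\"older inequalities therefore yield
\[
\lambda_{q}(\Omega)^{1/p}\geq S_{N,p}^{1/p}\,(1-\delta)\,|D|^{(\tau-1)/N}\geq(1-o(1))\,\frac{\sqrt{2}\,n}{p}\,\frac{1-\delta}{1+2\delta}\,\varpi^{\tau}.
\]
For large $N$ this contradicts (\ref{up2}), in view of (\ref{rho}).
\end{proof}

\subsection{Dimension three and the differentiability of $\lambda_{q}(\Omega)$}

We return to the coordinates $(x,z)\in\R^{k}\times\R$, now with $k=N-1\geq2$. As $p\to1^{+}$, problem (\ref{lam}) becomes an isoperimetric problem. We denote the perimeter by $P$ and refer to \cite{Maggi} for the standard facts about it used below.

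\begin{lemma}
\label{iso}There is $c_{N}\in(0,1]$ such that, for every bounded set $E$ of finite perimeter,
\[
P(E)\geq v+c_{N}\min\{v,v^{1-1/k}\},\qquad\text{where }v:=|E\cap\{|z|<1\}|.
\]
\end{lemma}

\begin{proof}
Let $\zeta(z):=\max\{-1,\min\{1,z\}\}$. The outer unit normal $(\nu_{x},\nu_{z})$ of $E$ satisfies $1\geq\zeta\nu_{z}+\sqrt{1-\zeta^{2}}\,|\nu_{x}|$. Integrate this over the reduced boundary. The divergence theorem and the slicing formula give
\[
P(E)\geq v+\int_{-1}^{1}\sqrt{1-z^{2}}\,P(E_{z})\,\mathrm{d}z,
\]
where $E_{z}\subset\R^{k}$ is the horizontal section. We may assume $P(E)<2v$. Then $|E_{z}|\leq P(E)/2<v$ for almost every $z$, so $\int_{-3/4}^{3/4}|E_{z}|\,\mathrm{d}z\geq v/2$. The isoperimetric inequality in $\R^{k}$ gives $P(E_{z})\geq k\omega_{k}^{1/k}v^{-1/k}|E_{z}|$, and the claim follows.
\end{proof}

\begin{theorem}
\label{main3}Let $N\geq3$. For every $q>1$ sufficiently close to $1$ there is $p_{0}\in(1,q)$ with the following property. For each $p\in(1,p_{0})$, some $\Omega\in\mathcal{S}_{N}$ has at least two extremals, and the function $s\mapsto\lambda_{s}(\Omega)$ is not differentiable at $s=q$.
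\end{theorem}

\begin{proof}
Let $q<N/(N-1)$ and $L\geq4N$. For $t\in[0,1]$ we now set
\[
\Omega_{t}:=\Omega\bigl(L,\,1+2Nt\,b(r/2N)\bigr),\qquad\ell(t):=\min\left\{\frac{P(E)}{|E|^{1/q}}:E\subset\Omega_{t},\ |E|>0\right\}.
\]
The volume of $\Omega_{t}\cap\{|z|>1\}$ is bounded in terms of $N$. By Lemma \ref{iso}, and because $k\geq2$, there is $V=V(N)\geq1$ such that
\begin{equation}
P(E)\geq|E|+1\qquad\text{if }E\subset\Omega_{t}\text{ and }|E|\geq V.\label{V}
\end{equation}

Let $c_{0}:=\min\{1/V,\,c_{N}V^{-1/k}\}$. Then $P(E)/|E|^{1/q}\geq1+c_{0}$ in each of two situations. The first is $E\subset\Omega_{t}$ and $|E|=V$, by (\ref{V}). The second is $E\subset\Omega_{0}$ and $|E|\leq V$: use Lemma \ref{iso} if $|E|\geq1$, and the isoperimetric inequality $P(E)\geq2|E|^{1-1/N}$ if $|E|\leq1$.

The ratio of perimeter to volume is $1+k/L$ for $B_{L}^{k}\times(-1,1)\subset\Omega_{t}$, and it is $1/2$ for $B_{2N}^{N}\subset\Omega_{1}$. Choosing $L$ large and then $q$ close to $1$, we get $\ell(t)<1+c_{0}$ for all $t$, and $\ell(1)<1$. In view of (\ref{V}), every set $E$ attaining $\ell(t)$ then satisfies
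\begin{equation}
|E|\neq V,\qquad|E|>V\ \text{ if }t=0,\qquad|E|<V\ \text{ if }t=1.\label{jump}
\end{equation}

Let $\mathcal{E}(u):=\int u^{q}\log u^{q}$. We claim that, for $p$ close to $1$, every extremal $u$ of every $\Omega_{t}$ satisfies
\begin{equation}
\mathcal{E}(u)\neq-\log V,\quad\mathcal{E}(u)<-\log V\ \text{ if }t=0,\quad\mathcal{E}(u)>-\log V\ \text{ if }t=1.\label{jump2}
\end{equation}
Take $p_{n}\to1^{+}$, $t_{n}\to t$ and corresponding extremals $u_{n}$. Since $\overline{s\Omega_{t}}\subset\Omega_{t}$ for $0<s<1$, we can shrink and mollify a set attaining $\ell(t)$ and use the result as a test function in (\ref{lam}). With H\"older's inequality, this gives $\limsup\Vert\nabla u_{n}\Vert_{1}\leq\ell(t)$. Along a subsequence, $u_{n}$ converges in $L^{s}$, for every $s<N/(N-1)$, to a function $u\geq0$. This function vanishes outside $\Omega_{t}$, has $\Vert u\Vert_{q}=1$, and its total variation is at most $\ell(t)$. By the coarea formula and Minkowski's inequality,
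\[
\ell(t)\geq\int_{0}^{\infty}P(\{u>a\})\,\mathrm{d}a\geq\ell(t)\int_{0}^{\infty}|\{u>a\}|^{1/q}\,\mathrm{d}a\geq\ell(t).
\]
As $q>1$, equality forces $u=|E|^{-1/q}\mathbf{1}_{E}$ with $E$ attaining $\ell(t)$. Thus $\mathcal{E}(u_{n})\to-\log|E|$, and a sequence violating (\ref{jump2}) would contradict (\ref{jump}).

Fix such a $p$. Let $A_{1}$ be the set of $t$ for which some extremal of $\Omega_{t}$ has $\mathcal{E}\geq-\log V$, and define $A_{2}$ by the opposite inequality. Both sets are closed by Lemma \ref{comp}. By (\ref{jump2}) and Lemma \ref{kkm} with $m=1$, they have a common point $t$. So $\Omega:=\Omega_{t}$ has two extremals with different values of $\mathcal{E}$.

For any extremal $u$ we have $\log\lambda_{s}(\Omega)\leq\log\lambda_{q}(\Omega)-p\log\Vert u\Vert_{s}$, with equality at $s=q$. The right side has derivative $-p\,\mathcal{E}(u)/q^{2}$ at that point. If $\lambda_{s}(\Omega)$ were differentiable at $s=q$, all extremals would have the same value of $\mathcal{E}$, which is not the case.
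\end{proof}

\end{document}
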